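# Optimal convergence rates for the sparse Moment-SOS hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case convergence rate of the correlatively sparse Moment-SOS hierarchy. At degree $r$ the error is $\Theta(r^{-2})$ on the box and $\Theta(r^{-1})$ under the linear independence constraint qualification (LICQ). For constraints with Łojasiewicz exponent $L$ it is $O(r^{-1/L})$, and this is sharp for every integer $L$. Unlike the earlier exponents, these do not depend on the clique size. We also show that the rate $r^{-2}$ persists under regular constraints that admit *feasible extensions*, a device used by Nie, Tang and Zhong for generalized Nash equilibrium problems.

## 1. Introduction

### 1.1 The problem

Let the *cliques* $I_1,\dots,I_\ell$ cover $\{1,\dots,n\}$, and put $w=\max_j|I_j|$. The *separators* are $E_j=I_j\cap(I_1\cup\dots\cup I_{j-1})$, so $E_1=\emptyset$. We assume the running intersection property: each $j\ge2$ has a parent $\mathrm{pa}(j)<j$ with $E_j\subseteq I_{\mathrm{pa}(j)}$.

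Let $f=\sum_j f_j$ with $f_j\in\mathbb R[x_{I_j}]$, and let $\mathbf g_j\subset\mathbb R[x_{I_j}]$ be finite. An equation is written as a pair $\pm h$. Put
$$S_j=\{x_{I_j}: g\ge0\ \ \forall g\in\mathbf g_j\},\qquad S=\{x: x_{I_j}\in S_j\ \ \forall j\},\qquad f_{\min}=\min_S f,$$
and assume $S\neq\emptyset$.

Let $Q_r(\mathbf g_j)$ be the set of sums $\sigma_0+\sum_{g\in \mathbf g_j}\sigma_g g$, where the $\sigma$'s are sums of squares (SOS) in $\mathbb R[x_{I_j}]$ and every term has degree at most $r$. The error of the sparse hierarchy of Waki, Kim, Kojima and Muramatsu [15] is
$$\varepsilon_r=\inf\Big\{\varepsilon\ge 0:\ f-f_{\min}+\varepsilon\in\sum_jQ_r(\mathbf g_j)\Big\}.$$
If the quadratic module of each clique is Archimedean, then $\varepsilon_r\to0$ [10, 7]. We ask how fast.

We assume throughout that $1-x_i^2\in\mathbf g_j$ for all $i\in I_j$. In the Archimedean case this loses nothing. After rescaling, these polynomials are positive on $S_j$ and lie in the module, so adding them shifts degrees by a constant.

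Write $B_I=[-1,1]^I$ and $B=[-1,1]^n$. The constraint violations are
$$V_j=\max\big(0,\max_{g\in\mathbf g_j}(-g)\big),\qquad V=\max_jV_j .$$
The *Łojasiewicz exponent* is the least $L\ge1$ such that $\operatorname{dist}(x,S)^L\le C\,V(x)$ on $B$ for some $C$.

LICQ means that the gradients of the active constraints are linearly independent. Repeated constraints and pairs $\pm h$ are counted once. It is standard that LICQ on $S$ gives $L=1$.

### 1.2 Previous results

The dense case $\ell=1$ was recently settled in the announcement [2], with proofs certified in Lean. The worst-case error there is $\Theta(r^{-4})$ on the box and under LICQ. Over all Archimedean descriptions it is $\Theta(\log^4r/r^2)$.

For the sparse hierarchy, the best bounds I know are those of Korda, Magron and Ríos-Zertuche [9]. On the box they prove $O(r^{-2/(w+3)})$ for the stronger Schmüdgen-type hierarchy. For general constraints they obtain $O(r^{-c})$, where $c$ decreases with $w$ and with Łojasiewicz exponents of the constraints. Nie, Qu, Tang and Zhang [12] characterize finite convergence. I know of no earlier rate lower bound beyond those inherited from the dense case.

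### 1.3 New results

For $f=\sum_\gamma c_\gamma T_\gamma$ in the tensor Chebyshev basis, put $\|f\|_*=\sum_\gamma|c_\gamma|\sum_i\gamma_i^2$.

**Theorem 1 (box).** Suppose the only constraints are $1-x_i^2\ge0$. For $r\ge\max(4w,2\deg f)$,
$$f-f_{\min}+\frac{192\,w^3\,\|f\|_*}{r^2}\in\sum_jQ_r(\mathbf g_j).$$

The constant depends on neither the number of variables nor the number of cliques.

**Theorem 2 (general constraints).** If $f-f_{\min}\ge-C_0V^\alpha$ on $B$ for some $C_0>0$ and $\alpha\in(0,2]$, then $\varepsilon_r=O(r^{-\alpha})$. In particular, $\varepsilon_r=O(r^{-1/L})$ always holds.

A *feasible extension* of $u\in S$ along a separator $E$ is a $C^2$ map
$$p:\{y\in B_E:|y-u_E|<\rho\}\to S,\qquad p(u_E)=u,\qquad p(y)_E=y.$$
We use two conditions, both local near the global minimizers.

* **(FE)** Every $u\in S$ in some neighbourhood of the set of minimizers has a feasible extension along every separator. The radius $\rho$ and the bounds on $Dp$ and $D^2p$ are uniform.
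* **(EB)** For every minimizer $u$ and every $j$, we have $\operatorname{dist}(x,S_j)\le C\,V_j(x)$ for all $x\in B_{I_j}$ near $u_{I_j}$.

**Theorem 3 (feasible extensions).** If (FE) and (EB) hold, then $\varepsilon_r=O(r^{-2})$.

Both conditions follow from this rank condition: for every minimizer and every separator $E$, the active constraints other than $1-x_i^2$ ($i\in E$) have linearly independent gradients *with respect to the variables outside $E$*.

**Theorem 4 (lower bounds).** There are problems with two cliques, at most four variables and a quadratic objective, all satisfying (EB), with the following properties for some $c>0$ and all $r\ge2$.

* (a) The only constraints are those of the box, and $\varepsilon_r\ge c\,r^{-2}$.
* (b) $S$ is a polytope, LICQ holds on all of $S$, and $\varepsilon_r\ge c\,r^{-1}$.
* (c) The Łojasiewicz exponent is any prescribed integer $L\ge1$, and $\varepsilon_r\ge c\,r^{-1/L}$.

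These bounds persist if $Q_r(\mathbf g_j)$ is replaced by the cone of all polynomials of degree at most $r$ that are nonnegative on $S_j$.

Thus the sparse rates in the table are optimal for both Putinar-type and Schmüdgen-type certificates.

| Constraints | Dense [2] | Sparse (this paper) |
|---|---|---|
| Box | $\Theta(r^{-4})$ | $\Theta(r^{-2})$ |
| LICQ and (FE) | $\Theta(r^{-4})$ | $\Theta(r^{-2})$ |
| LICQ | $\Theta(r^{-4})$ | $\Theta(r^{-1})$ |
| Integer exponent $L$ | $O(\log^4r/r^2)$ | $\Theta(r^{-1/L})$ |

In particular, the sparse hierarchy has no universal polynomial rate, although the dense one does. No result of [2] is used in the proofs.

### 1.4 Ideas and credit

In a generalized Nash game, a strategy may become infeasible when the opponents move. Nie, Tang and Zhong [13] extend the strategy to a map $p$ that stays feasible, so that $f\circ p$ bounds the player's optimal value from above.

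We treat the two sides of a separator as two players, with the separator variables as parameters. Feasible extensions make both value functions semiconcave. Ilmanen's lemma then splits the objective by a $C^{1,1}$ function, which polynomials approximate to order $r^{-2}$. The rank condition in Theorem 3 is the analogue of the one used in [13] for Lagrange multiplier expressions.

We also use the following ideas:

* splitting by partial minimization [7];
* polynomial kernels [4, 11];
* passing to a slightly larger cube [1];
* certificates for bounded products of univariate polynomials [6];
* lifting by slack variables [8];
* the fact that a sparse certificate determines polynomials on the separators [12].

Below, $C$ denotes constants that may depend on the problem but not on the degree parameters $r,s$.

## 2. Certificates on the cube

Let $Q^\square_r$ be the degree-$r$ module generated by the $1-x_i^2$, in the variables under discussion. By the Markov–Lukács theorem, a univariate polynomial of degree at most $2s$ that is nonnegative on $[-1,1]$ lies in $Q^\square_{2s}$.

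**Lemma 5.**

1. If $t_1,\dots,t_N$ are univariate SOS with $t_i\le1$ on $[-1,1]$, then $1-\prod_it_i(x_i)\in Q^\square_{\sum\deg t_i}$.
2. If $\Pi=\prod_ia_i(x_i)$ with $|a_i|\le1$ on $[-1,1]$, then $1\pm\Pi\in Q^\square_{2\deg\Pi}$.

*Proof.* Use $1-\prod_it_i=\sum_i(1-t_i)\prod_{k<i}t_k$ and $1\pm\Pi=\frac12(1\pm\Pi)^2+\frac12(1-\Pi^2)$. ∎

**Lemma 6.** Let $s\ge1$, $N\le w$ and $\kappa=(1+2w/s^2)^{-1/2}$, so that $0\le1-\kappa\le w/s^2$. If $a_1,\dots,a_N$ are univariate polynomials of degree at most $2s$, nonnegative on $[-1,1]$, then $\prod_ia_i(\kappa x_i)\in Q^\square_{4sN}$.

*Proof.* The Chebyshev polynomial of the second kind satisfies $|U_{s-1}|\le s$ on $[-1,1]$ and $|U_{s-1}|\ge s$ outside. Hence
$$A=1-x^2-s^{-2}(1-T_s^2)=(1-x^2)(1-s^{-2}U_{s-1}^2)$$
is nonnegative on $\mathbb R$, and so it is SOS. With $\eta=1/(2w+1)$,
$$1-\kappa^2x^2=\kappa^2\Big(A+\frac{1-\eta T_s^2}{\eta s^2}\Big).$$
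Markov–Lukács therefore gives $a_i(\kappa x)=\sigma_i+\tau_i\,(1-\eta T_s^2)$, where $\sigma_i,\tau_i$ are SOS of degrees at most $4s$ and $2s$.

It remains to show, for $I\subseteq\{1,\dots,N\}$, that
$$\prod_{i\in I}\big(1-\eta T_s(x_i)^2\big)=\sum_{I'\subseteq I}(-\eta)^{|I'|}t_{I'}\in Q^\square_{2s|I|},\qquad t_{I'}=\prod_{i\in I'}T_s(x_i)^2.$$
The terms with $|I'|$ even are squares. In the others write $-t_{I'}=(1-t_{I'})-1$ and apply Lemma 5. The subtracted constants total at most $(1+\eta)^w-1<1$, which is absorbed by the term $I'=\emptyset$. ∎

The next lemma absorbs uniformly small errors of high degree.

**Lemma 7.** Let $H\in\mathbb R[x_1,\dots,x_N]$ have degree at most $q$ in each variable, with $|H|\le1$ on the cube. Then $6^N+H\in Q^\square_{6qN}$.

*Proof.* Let $\mu$ be the Chebyshev probability measure, and let $D(\theta)=\frac1{2q+1}\sum_{|k|\le q}e^{ik\theta}$. Define
$$a(\cos\theta,\cos\phi)=1-(1-D(\theta-\phi))(1-D(\theta+\phi)),\qquad b(x,y)=1+2\sum_{k=1}^{3q}T_k(x)T_k(y).$$
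Then $a$ is a polynomial of degree at most $2q$ in each variable, and $a(x,x)=1$. Since $|a|\le2|D(\theta-\phi)|+|D(\theta+\phi)|$, for $x\in[-1,1]$ we have
$$\int a^2\,d\mu(y)\le\frac9{2q+1},\qquad\int b^2\,d\mu(y)\le6q+1.$$
Multiply $a$ and divide $b$ by $\sqrt{2(2q+1)/3}$. Both integrals are now at most $6$, and $ab$ is unchanged.

Put $\mathbf a=\prod_ia(x_i,y_i)$ and $\mathbf b=\prod_ib(x_i,y_i)$. The original $b$ reproduces polynomials of degree at most $3q$, so
$$H(x)=\int H(y)\,\mathbf a\mathbf b\,d\mu^N(y).$$
For each $y$ in the cube, $\frac12(\mathbf a^2+\mathbf b^2)+H(y)\mathbf a\mathbf b$ is SOS in $x$. Hence $H+\frac12\int\mathbf a^2+\frac12\int\mathbf b^2$ is SOS of degree at most $6qN$. By Lemma 5, both $6^N-\int\mathbf a^2$ and $6^N-\int\mathbf b^2$ lie in $Q^\square_{6qN}$. Adding half of each proves the claim. ∎

**A smoothing operator.** Let $K$ be the Fejér–Korovkin kernel
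$$K(\theta)=\text{const}\cdot\Big|\sum_{k=0}^{2s-1}\sin\frac{(k+1)\pi}{2s+1}\,e^{ik\theta}\Big|^2,$$
normalized to have mean one. It is even, nonnegative and of degree $2s-1$, and $\hat K(1)=\cos\frac\pi{2s+1}$. Since $1-\cos k\theta\le k^2(1-\cos\theta)$,
$$0\le1-\hat K(k)\le2k^2/s^2.\tag{1}$$

Fix an integer $\nu>2s+\deg f$. Let $\mathbb E_\phi$ be the average over the finite grid $(\frac{2\pi}\nu\mathbb Z/2\pi\mathbb Z)^N$. Put $\mathbf K(\theta)=\prod_iK(\theta_i)$ and $\Omega(\theta)=\sum_i(1-\cos\theta_i)$. The grid average is exact for trigonometric polynomials of degree below $\nu$ in each variable. Therefore
$$\mathbb E_\phi\mathbf K(\theta-\phi)=1,\qquad\mathbb E_\phi\mathbf K(\theta-\phi)\,\Omega(\theta-\phi)\le2N/s^2.\tag{2}$$

For a function $F$ on the cube, with $\cos$ applied coordinatewise, define
$$(JF)(\cos\theta)=\mathbb E_\phi\,\mathbf K(\theta-\phi)F(\cos\phi)=\mathbb E_\phi\,F(\cos\phi)\prod_i\frac{K(\theta_i-\phi_i)+K(\theta_i+\phi_i)}2.$$
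Then $JF$ is a polynomial involving only the variables on which $F$ depends. Also $JT_k=\hat K(k)T_k$ for $k\le\max(1,\deg f)$. If $F\ge0$, then $JF$ is a nonnegative combination of products $\prod_i a_i(x_i)$ as in Lemma 6.

## 3. Proofs of Theorems 1 and 2

Given functions $m_j$ on $B_{E_j}$, with $m_1=f_{\min}$, put
$$F_j=f_j-m_j+\sum_{i:\,\mathrm{pa}(i)=j}m_i.\tag{3}$$
Then $F_j$ depends only on $x_{I_j}$, and $\sum_jF_j=f-f_{\min}$.

**Proof of Theorem 1.** For $j=\ell,\dots,1$, let $m_j$ be the minimum of $f_j+\sum_{\mathrm{pa}(i)=j}m_i$ over the variables in $I_j\setminus E_j$. These variables occur in no earlier clique. So $m_1=f_{\min}$, and every $F_j$ is nonnegative on its cube.

Take $s=\lfloor r/(4w)\rfloor\ge r/(8w)$. We apply the same operator $J$ to all the $F_j$, so that the nonsmooth terms cancel exactly. Lemma 6 gives
$$(Jf)(\kappa x)-f_{\min}=\sum_j(JF_j)(\kappa x)\in\sum_jQ_r(\mathbf g_j).\tag{4}$$

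Each $T_\gamma$ occurring in $f$ is supported in one clique. We have $(JT_\gamma)(\kappa x)=\prod_ib_i(x_i)$, where $b_i(x)=\hat K(\gamma_i)T_{\gamma_i}(\kappa x)$. By (1) and $|T_k'|\le k^2$, on $[-1,1]$ we have
$$|b_i|\le1,\qquad|b_i-T_{\gamma_i}|\le(w+2)\gamma_i^2/s^2.$$
Telescope the difference $T_\gamma-\prod_ib_i$ and apply Lemma 5(2) to each term. Summing over $\gamma$ gives
$$f-(Jf)(\kappa x)+(w+2)\|f\|_*/s^2\in\sum_jQ_{2\deg f}(\mathbf g_j).$$
Add (4) and use $64w^2(w+2)\le192w^3$. ∎

**Lifting.** Scale each constraint $g$ so that the absolute values of its coefficients sum to at most $1$. By Lemma 5(2), $1-g$ then lies in the module of its clique.

Give each $g\in\mathbf g_j$ a new variable $t_g\in[-1,1]$, belonging to clique $j$ only. The separators do not change. Put
$$c_g(x,t)=g(x)-(1+t_g)/2,\qquad c_j=(c_g)_{g\in\mathbf g_j}.$$
On the lifted cube, $V_j(x)\le|c_j(x,t)|$.

The substitution $t_g=2g(x)-1$ sends $c_g$ to $0$. It sends $1-t_g^2$ to
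$$4g(1-g)^2+4g^2(1-g),$$
which lies in the module of $\mathbf g_j$. Hence it maps the module $Q_r^\square$ of the lifted clique into $Q_{Cr}(\mathbf g_j)$.

**Proof of Theorem 2.** For $a\ge0$ we have $a^\alpha\le r^{-\alpha}+r^{2-\alpha}a^2$. So the sparse polynomial
$$\Phi_r=f-f_{\min}+C\Big(r^{-\alpha}+r^{2-\alpha}\sum_j|c_j|^2\Big)$$
is nonnegative on the lifted cube. Its degree is bounded, and $\|\Phi_r\|_*=O(r^{2-\alpha})$.

Apply Theorem 1 to $\Phi_r$ and substitute. For all large $r$ this gives $f-f_{\min}+O(r^{-\alpha})\in\sum_jQ_{Cr}(\mathbf g_j)$, which is the first claim. The second follows from $f-f_{\min}\ge-C\operatorname{dist}(\cdot,S)$ on $B$. ∎

## 4. Proof of Theorem 3

### 4.1 Regular functions

For $x,y$ in a cube, let
$$\begin{aligned}\Delta(x,y)&=\sum_i\Big(1-x_iy_i-\sqrt{1-x_i^2}\sqrt{1-y_i^2}\Big)\\&=\tfrac12|x-y|^2+\tfrac12\sum_i\Big(\sqrt{1-x_i^2}-\sqrt{1-y_i^2}\Big)^2.\end{aligned}$$
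The first expression shows that $\Delta$ is convex in $x$. It also shows that
$$\Delta(\cos\theta,\cos\phi)\le\Omega(\theta-\phi),\tag{5}$$
with equality when $\theta,\phi\in[0,\pi]^N$.

Call a function $F$ on the cube *regular* if there is a constant $C$ such that every $y$ has a vector $b_y$ with
$$|b_y|\le C,\qquad|F(x)-F(y)-b_y\cdot(x-y)|\le C\Delta(x,y)\quad\text{for all }x.$$
Every $C^2$ function is regular, and sums of regular functions are regular.

**Lemma 8.**

1. A regular function $F$ is Lipschitz, and $\|JF-F\|_\infty=O(s^{-2})$.
2. If $F\circ\cos$ has a Lipschitz gradient, then $F$ is regular.

*Proof.* (1) $F$ is continuous, and at interior points it is differentiable with bounded gradient $b_y$. So it is Lipschitz. Expanding at $x$ and using (2) and (5) gives
$$JF(x)-F(x)=(\hat K(1)-1)\,b_x\cdot x+O(s^{-2})=O(s^{-2}).$$

(2) Put $\tilde F=F\circ\cos$. By symmetry, $\partial_i\tilde F(\phi)=0$ when $\phi_i\in\pi\mathbb Z$. Hence $|\partial_i\tilde F(\phi)|\le C|\sin\phi_i|$.

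For $y=\cos\phi$ with $\phi\in[0,\pi]^N$, set $(b_y)_i=-\partial_i\tilde F(\phi)/\sin\phi_i$, or $0$ if $\sin\phi_i=0$. The gradient of $\tilde F-b_y\cdot\cos$ is uniformly Lipschitz and vanishes at $\phi$. The claim follows because $|\theta-\phi|^2\le\frac{\pi^2}2\Delta(\cos\theta,y)$ for $\theta\in[0,\pi]^N$. ∎

### 4.2 Feasible extensions give a regular splitting

A function is *locally semiconcave* if, near each point, it becomes concave after subtracting some $C|\theta|^2$. We use the following result.

**Ilmanen's lemma** [3, 5]. Let $a\le b$ be real functions on an open subset of $\mathbb R^k$, with $-a$ and $b$ locally semiconcave. Then some function $m$ with locally Lipschitz gradient satisfies $a\le m\le b$.

**Proposition 9.** Let the $f_j$ be regular functions, not necessarily polynomials, and assume (FE). Then there are regular $m_j$ such that the functions (3) satisfy $F_j\ge0$ on $S_j$.

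*Proof.* Normalize $f_{\min}=0$. We use induction on $\ell$, the case $\ell=1$ being trivial.

Put $E=E_\ell$ and $f'=\sum_{j<\ell}f_j$. Let $S'$ be the feasible set of the first $\ell-1$ cliques, in their variables. For $y\in B_E$ define
$$v(y)=\min\{f_\ell(x):x\in S_\ell,\ x_E=y\},\qquad v'(y)=\min\{f'(x):x\in S',\ x_E=y\},$$
with $\min\emptyset=+\infty$. Both functions are lower semicontinuous.

Points of $S'$ and $S_\ell$ with the same $E$-coordinates glue to a point of $S$. So $v+v'\ge0$, and its zero set $Z$ is the projection of the set of minimizers.

By compactness, there is $\tau>0$ such that (FE) applies to every $u\in S$ with $f(u)\le2\tau$. The feasible extensions of the minimizers show that $v+v'\le\tau$ on a relatively open set $W$ with $Z\subseteq W\subseteq B_E$. Let $\tilde W=\{\theta:\cos\theta\in W\}$.

*Step 1: $v\circ\cos$ and $v'\circ\cos$ are locally semiconcave on $\tilde W$.*

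Fix $\theta\in\tilde W$. Glue minimizers for $v(\cos\theta)$ and $v'(\cos\theta)$ to a point $u\in S$. Then $f(u)\le\tau$, so $u$ has a feasible extension $p$ along $E$. The map $\tilde p=p\circ\cos$ is defined for $h:=|\phi-\theta|<\rho$, with uniform $C^2$ bounds. We claim that
$$\Delta(\tilde p(\phi),u)\le Ch^2.\tag{6}$$

Let $e=1-\tilde p_i^2$, which takes values in $[0,1]$. We have Glaeser's inequality $|\nabla e(\theta)|\le C\sqrt{e(\theta)}$. This is clear if $e(\theta)=0$. Otherwise, apply Taylor's formula at distance $\frac\rho2\sqrt{e(\theta)}$ in the direction $-\nabla e(\theta)$ and use $e\ge0$. Thus
$$|e(\phi)-e(\theta)|\le C\big(h\sqrt{e(\theta)}+h^2\big).$$
If $\sqrt{e(\theta)}> h$, divide by $\sqrt{e(\phi)}+\sqrt{e(\theta)}$. If not, both values of $e$ are $O(h^2)$. In either case $|\sqrt{e(\phi)}-\sqrt{e(\theta)}|\le Ch$, which proves (6).

The point $\tilde p(\phi)$ is feasible and has $E$-coordinates $\cos\phi$. Regularity of $f_\ell$, together with (6), gives a vector $b$ such that
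$$v(\cos\phi)\le f_\ell(\tilde p(\phi))\le v(\cos\theta)+b\cdot(\phi-\theta)+C|\phi-\theta|^2,$$
with $C$ independent of $\theta$. On each ball in $\tilde W$ of diameter less than $\rho$, the function $v\circ\cos-C|\cdot|^2$ therefore has an affine upper support at every point. So it is concave there. The same argument applies to $v'$.

*Step 2: insertion.*

Each point of $\tilde W$ has a neighbourhood inside $\tilde W$ on which Ilmanen's lemma gives a $C^{1,1}$ function between $-v'\circ\cos$ and $v\circ\cos$. At any other point we have $-v'<v$. By lower semicontinuity, some constant lies strictly between the two functions on a neighbourhood of that point.

Combine these local functions by a finite smooth partition of unity on the torus. Then average over sign changes of the coordinates. The result has the form $m\circ\cos$, and $m$ is regular by Lemma 8(2). Moreover,
$$-v'\le m\le v\ \text{ on }B_E,\qquad -v'<m\ \text{ outside }W.$$
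Set $m_\ell=m$. Then $F_\ell=f_\ell-m\ge0$ on $S_\ell$.

*Step 3: the reduced problem satisfies (FE).*

The function $f'+m$ has minimum $0$ on $S'$. It is positive on the compact set $\{u'\in S':u'_E\notin W\}$. So there is $\tau'\in(0,\tau]$ such that every $u'\in S'$ with $f'(u')+m(u'_E)\le\tau'$ has $y:=u'_E\in W$.

Glue such a $u'$ to a minimizer for $v(y)$. The resulting point $u\in S$ satisfies
$$f(u)\le\tau'-m(y)+v(y)\le\tau'+v'(y)+v(y)\le2\tau.$$
Its feasible extensions project to feasible extensions of $u'$ in $S'$, with the same constants. Now add $m$ to $f_{\mathrm{pa}(\ell)}$ and apply the induction hypothesis. ∎

### 4.3 Certifying a regular function on one clique

**Proposition 10.** Let $F$ be regular on $B_{I_j}$, with $F+CV_j\ge0$ there. Let $P_s\in\mathbb R[x_{I_j}]$ have degree $O(s)$ and satisfy $\|P_s-F\|_\infty=O(s^{-2})$ on $B_{I_j}$. Then, for some $C'$ and all $s\ge1$,
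$$P_s+C's^{-2}\in Q_{C's}(\mathbf g_j).$$

*Proof.* Work on the lifted cube $[-1,1]^N$ of this clique, with $z=(x,t)$ and $c=c_j$. There $F(x)+C_1|c(z)|\ge0$ for some $C_1$.

For $\zeta=(y,t')$ in this cube, let $F_\zeta(z)=F(y)+b_y\cdot(x-y)$, and let $c_\zeta$ be the linearization of $c$ at $\zeta$. Then
$$|F(x)-F_\zeta(z)|+|c(z)-c_\zeta(z)|\le C\Delta(z,\zeta).\tag{7}$$
So for some $C_2$ independent of $\zeta$,
$$\min_z\ \max_{|\lambda|\le C_1}\ \big[F_\zeta(z)-\lambda\cdot c_\zeta(z)+C_2\Delta(z,\zeta)\big]\ge0.$$
The bracket is continuous, convex in $z$ and affine in $\lambda$. By the minimax theorem, a single multiplier $\lambda(\zeta)$ with $|\lambda(\zeta)|\le C_1$ makes it nonnegative for all $z$.

For a grid point $\phi$ and $\zeta=\cos\phi$, put
$$R_\phi(\theta)=F_\zeta(\cos\theta)-\lambda(\zeta)\cdot c_\zeta(\cos\theta)+C_2\,\Omega(\theta-\phi).$$
By (5), $R_\phi\ge0$. It is a sum of univariate trigonometric polynomials of degree at most one, one for each $\theta_i$. Its minimum is the sum of their minima. After moving constants between the summands, we may therefore take each of them nonnegative.

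The function $\mathbb E_\phi\mathbf K(\theta-\phi)R_\phi(\theta)$ is even in every $\theta_i$, so it equals $G(\cos\theta)$ for a polynomial $G$. Averaging its terms over sign changes of $\theta$ writes $G$ as a sum of products $\prod_ia_i(z_i)$. Each $a_i$ has degree at most $2s$ and is nonnegative on $[-1,1]$. Lemma 6, with $N$ in place of $w$, gives
$$G(\kappa z)\in Q^\square_{4sN}.$$

By (7), (5) and (2), on the cube we have
$$G(z)=F(x)-(J\lambda)(z)\cdot c(z)+O(s^{-2}),\qquad|J\lambda|\le C_1.$$
The functions $F$ and $c$ are Lipschitz, and $1-\kappa=O(s^{-2})$. Hence the polynomial
$$H(z)=P_s(x)-(J\lambda)(\kappa z)\cdot c(z)-G(\kappa z)$$
has degree $O(s)$ and supremum norm $O(s^{-2})$. Lemma 7 now gives
$$P_s(x)-(J\lambda)(\kappa z)\cdot c(z)+Cs^{-2}\in Q^\square_{Cs}.$$
Substituting $t_g=2g(x)-1$ finishes the proof. ∎

### 4.4 Completing the proof

Let $Z_j$ be the projection of the set of minimizers to $B_{I_j}$. Let $O_j\subseteq B_{I_j}$ be the relatively open set of points near which $\operatorname{dist}(\cdot,S_j)\le CV_j$ holds for some $C$. By (EB), $Z_j\subseteq O_j$.

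Choose smooth $\psi_j\ge0$ that vanish near $Z_j$ and are positive on $B_{I_j}\setminus O_j$. Scale them down so that $f-\sum_j\psi_j$ has the same minimum and the same minimizers on $S$ as $f$. Apply Proposition 9 to the functions $f_j-\psi_j$. This gives regular $m_j$ for which the functions (3), formed with the original $f_j$, satisfy $F_j\ge\psi_j$ on $S_j$.

Every $x\in B_{I_j}$ has a neighbourhood on which $F_j+CV_j\ge0$ for some $C$:

* If $x\in O_j$, use the error bound and the Lipschitz continuity of $F_j$.
* If $x\notin S_j$, use $V_j(x)>0$.
* If $x\in S_j\setminus O_j$, use $F_j(x)>0$.

By compactness, one constant works on all of $B_{I_j}$.

Put $P_{j,s}=f_j-Jm_j+\sum_{\mathrm{pa}(i)=j}Jm_i$. These polynomials have degree $O(s)$ and sum to $f-f_{\min}$. By Lemma 8, $\|P_{j,s}-F_j\|_\infty=O(s^{-2})$. Proposition 10 gives
$$f-f_{\min}+Cs^{-2}\in\sum_jQ_{Cs}(\mathbf g_j),$$
so $\varepsilon_r=O(r^{-2})$.

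It remains to treat the rank condition. For $E=E_1=\emptyset$ it is LICQ at the minimizers. LICQ passes to each clique and gives (EB) by the inverse function theorem.

For (FE), fix a minimizer $u^*$ and a separator $E$. Let $\mathbf h$ list the active constraints named in the condition. The implicit function theorem gives a smooth map $p(u,y)$, defined near $(u^*,u_E^*)$, with
$$p(u,y)_E=y,\qquad\mathbf h(p(u,y))=\mathbf h(u),\qquad p(u,u_E)=u.$$
The inactive constraints stay positive nearby. So $p(u,y)\in S$ whenever $u\in S$ and $y\in B_E$. Compactness of the set of minimizers makes the constants uniform. ∎

## 5. Proof of Theorem 4

We need an estimate of the kind proved by Bernstein for $|y|^\alpha$.

**Lemma 11.** Let $v:\mathbb R\to\mathbb R$ be positively homogeneous of degree $\alpha\in(0,2]$, and not a polynomial. There is $c>0$ such that every polynomial $q$ of degree at most $r$, $r\ge2$, satisfies $\max_{[-1,1]}|v-q|\ge c\,r^{-\alpha}$.

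*Proof.* Let $\varepsilon$ be this maximum, and write $q=\sum_kq_ky^k$. By homogeneity, $R(y)=q(y)-2^\alpha q(y/2)$ is bounded by $5\varepsilon$ on $[-1,1]$.

V. A. Markov's coefficient inequality [14] gives $|R^{(k)}(0)|\le r^k\max_{[-1,1]}|R|$. The $k$th coefficient of $R$ is $(1-2^{\alpha-k})q_k$. Hence $|q_k|\le10\varepsilon r^k/k!$ for $k\ge3$.

On $[-1/r,1/r]$ it follows that $v$ is within $4\varepsilon$ of $q_0+q_1y+q_2y^2$. By homogeneity, the distance from $v$ to the quadratic polynomials on that interval is $c_0r^{-\alpha}$ with $c_0>0$. ∎

In each example below the two cliques share one variable $y$. For every $y\in[-1,1]$, the minima of $f_1$ and $f_2$ over the fibres of $S_1$ and $S_2$ are $v(y)$ and $-v(y)$. In particular, $f_{\min}=0$.

Suppose $f+\varepsilon=P_1+P_2$, where $P_j\in\mathbb R[x_{I_j}]$ has degree at most $r$ and is nonnegative on $S_j$. Then
$$q=f_1-P_1=P_2-f_2-\varepsilon$$
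depends only on $y$ and satisfies $v-\varepsilon\le q\le v$ on $[-1,1]$. Lemma 11 gives $\varepsilon\ge c\,r^{-\alpha}$.

It remains to give the examples. The box constraints are always included, and $y_+=\max(y,0)$.

**(a)** Take cliques $\{x,y\}$ and $\{y,z\}$. With $\xi=(1+x)/2$ and $\zeta=(1+z)/2$, both ranging over $[0,1]$, let
$$f_1=(\xi+y)^2,\qquad f_2=\zeta^2-2y\zeta.$$
Then $v=y_+^2$ and $\alpha=2$. The box satisfies the rank condition, so the rates in Theorems 1 and 3 are both sharp.

**(b)** Take the same cliques, and add $2x-y\ge0$ and $2x+y\ge0$ to the first. Let
$$f_1=2x,\qquad f_2=yz.$$
Then $v=|y|$ and $\alpha=1$. The set $S$ is a pentagon times an interval. LICQ holds everywhere, and hence so does (EB).

Here (FE) fails at $x=y=0$, since no differentiable $p$ satisfies $p(0)=0$ and $2p(y)\ge|y|$. So (FE) cannot be dropped from Theorem 3.

**(c)** Take cliques $\{x,y\}$ and $\{y,z,t\}$, with
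$$\begin{aligned}f_1&=x,&&x\ge0,\quad x^L-y\ge0,\\ f_2&=-\tfrac12(1+t)z,&&z\ge0,\quad t^2-1\ge0,\quad y+1-t-z^L\ge0.\end{aligned}$$
The first fibre minimum is $y_+^{1/L}$. In the second clique $t=\pm1$. The choice $t=-1$ is always feasible and gives the value $0$. The choice $t=1$ requires $z^L\le y$. So the second fibre minimum is $-y_+^{1/L}$, and $\alpha=1/L$.

Now take a point of $B$ with violation $\delta$. Round $t$ to the nearer of $\pm1$, and replace $x,z$ by their positive parts. If $t=1$, replace $y$ by $\max(y,z^L)$. These moves have size $O(\delta)$ and satisfy the second clique. Replacing $x$ by $\max(x,y_+^{1/L})$ then reaches $S$ by a move of size $O(\delta^{1/L})$.

So the Łojasiewicz exponent is at most $L$. By Theorem 2 and the lower bound, it equals $L$.

The moves in $t,z,y$ also prove (EB) for the second clique. For the first, replace $x$ by $x_+$ and then $y$ by $\min(y,x_+^L)$. Thus every clique can have a linear error bound while the hierarchy converges at an arbitrarily slow polynomial rate. ∎
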